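\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}

\title{Small regular subgraphs of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Janzer asserts that for every odd $s\ge3$ and every $\eps>0$ some $s$-regular graph has Tur\'an number $O(n^{2-2/s+\eps})$. We prove it for all odd $s\ge121$. For every odd $s\ge5$ we obtain the same bound by forbidding two $s$-regular graphs. Thus, for all $s\ge3$, about $n^{2-2/s}$ edges force an $s$-regular subgraph of bounded order, which answers a question of Hunter, Janzer, Janzer and Sudakov.
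\end{abstract}

\section{Introduction}

How many edges must a graph on $n$ vertices have before it is certain to contain an $s$-regular subgraph of bounded order? For a family $\cH$ of graphs, let $\ex(n,\cH)$ be the largest number of edges in an $n$-vertex graph containing no member of $\cH$. A random graph shows that $\ex(n,\cH)=\Omega(n^{2-2/s})$ for every finite family of $s$-regular graphs. For even $s$, Janzer \cite{J1} found, for each $\eps>0$, a single $s$-regular graph $H$ with $\ex(n,H)=O(n^{2-2/s+\eps})$, disproving a conjecture of Erd\H{o}s and Simonovits. He conjectured that such graphs exist for odd $s$ too, and later proved this for $s=3$ \cite{J2}. For odd $s\ge5$, the best exponent we know of is $2-2/(s+1)+\eps$, even when a finite family is forbidden. It comes from deleting a perfect matching from Janzer's graph of degree $s+1$.

There has been more progress when regularity is relaxed. Janzer, Methuku and Nagy \cite{JMN} showed that $n^{2-2/s+\eps}$ edges force a subgraph of bounded order with average degree at least $s$. Subgraphs of minimum degree at least $s$ were treated very recently by Hunter, B.~Janzer, O.~Janzer and Sudakov \cite{HJJS}, who end their paper by asking for an $s$-regular subgraph of bounded order. Here we answer their question, and we prove Janzer's conjecture for all but finitely many $s$.

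Let $s=2r+1$ and $\ell\ge2$. We use two $s$-regular bipartite graphs.
\begin{itemize}
\item $H_\ell$ has vertices $x_{i,j},y_{i,j}$ for $i\in[r]$ and $j\in\mathbb Z_{2\ell}$. Its edges are $x_{i,j}y_{i,j}$ and $x_{i,j}y_{i',j\pm1}$, for all $i,i',j$. It is the Cartesian product of an edge with the $r$-blowup of $C_{2\ell}$.
\item $Z_\ell$ has vertices $x_i,y_i$ for $i\in\mathbb Z_{r(r+1)\ell}$, and $x_i$ is joined to $y_{i-r},\dots,y_{i+r}$.
\end{itemize}

\begin{theorem}\label{th1}
For every odd $s\ge5$, every $\eps>0$ and every sufficiently large $\ell$,
$$\ex(n,\{H_\ell,Z_\ell\})=O(n^{2-2/s+\eps}).$$
\end{theorem}

\begin{theorem}\label{th2}
For every odd $s\ge121$, every $\eps>0$ and every sufficiently large $\ell$,
$$\ex(n,H_\ell)=O(n^{2-2/s+\eps}).$$
\end{theorem}

Together with \cite{J1,J2}, Theorem \ref{th1} shows that $2-2/s$ is the right exponent in the opening question for every $s\ge3$. For odd $s$ between $5$ and $119$ we do not know how to forbid just one graph.

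These results should be compared with the bound $O(n^{2-2/s})$ of Jiang, Ma and Yepremyan \cite{JMY} for the product of an edge with $K_{r,t}$, which extends the cube theorem of Erd\H{o}s and Simonovits \cite{ES}. Two consecutive layers of $H_\ell$ form such a product. The difficulty is to string many of these products into a cycle without repeating a vertex.

Our argument bears some resemblance to the work of Krivelevich, Sudakov and Wormald \cite{KSW} on regular induced subgraphs of a random graph. They run a second moment argument in which overlaps between copies cannot be discarded. They show that prescribing the common part hardly increases the number of completions, and they do so by estimating the ratio of two neighbouring counts. Their enumeration estimates are not available in an arbitrary graph, but we too compare two neighbouring counts. We show that if overlaps dominate, then the ratio between the numbers of copies of $K_{r+1,r}$ and $K_{r,r}$ is abnormally large. A large ratio produces $Z_\ell$, and for $s\ge121$ it cannot occur in an extremal graph. The cycles are closed by a second moment argument for random walks. This argument also bounds the Tur\'an number of long tight cycles in hypergraphs; see Theorem \ref{tight}.

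Section 2 collects the tools we need and gives the easy lower bound. In Section 3 we prove both theorems, assuming a key lemma on closed walks. That lemma is proved in Section 4, and Section 5 contains further remarks.

\section{Notation, tools and the lower bound}

Our estimates are in terms of a parameter $q$ tending to infinity along a sequence. We write $f\gtrsim g$ if $f\ge gq^{-o(1)}$, and $f\approx g$ if also $g\gtrsim f$. We pass to subsequences without comment, so that each of the finitely many counts we consider is $\approx q^a$ for some constant $a$. Logarithms are natural.

For a bipartite graph $G$ with parts $A$ and $B$, let $N_{i,j}(G)$ be the number of sequences $(x_1,\dots,x_i,w_1,\dots,w_j)\in A^i\times B^j$ in which every $x_a$ is adjacent to every $w_b$. Repetitions are allowed. Since $N_{i,j}$ is a sum of $j$th powers of sizes of common neighbourhoods, $\log N_{i,j}$ is convex in $j$. In the same way it is convex in $i$.

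We need two known results. The first is due to F\"uredi \cite{Fu}; see also \cite{AKS}.

\begin{theorem}\label{furedi}
If $H$ is bipartite and all degrees in one of its parts are at most $s$, then $\ex(n,H)=O(n^{2-1/s})$.
\end{theorem}

The second, due to Hatami \cite{Ha}, says that $K_{r,r}$ is weakly norming.

\begin{theorem}\label{hatami}
On real matrices of given dimensions, the following expression is a norm:
$$\|M\|=\Big(\sum_{a_1,\dots,a_r}\ \sum_{b_1,\dots,b_r}\ \prod_{i,j=1}^r|M(a_i,b_j)|\Big)^{1/r^2}.$$
\end{theorem}

We use it through a standard averaging argument (see \cite[Chapter 14]{Lo}).

\begin{corollary}\label{lift}
Let $G$ be a bipartite graph with parts $A,B$. Let $\Gamma$ be a bipartite graph whose parts are split into classes $U_x$ $(x\in A)$ and $U_w$ $(w\in B)$, each of size at most the integer $d$. If there are at least $\lambda$ edges between $U_x$ and $U_w$ whenever $xw\in E(G)$, then
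$$N_{r,r}(\Gamma)\ge N_{r,r}(G)\,d^{2r}(\lambda/d^2)^{r^2}.$$
\end{corollary}

\begin{proof}
Add isolated vertices until all classes have size $d$. Average the biadjacency matrix of $\Gamma$ over all permutations of rows and columns that preserve the classes. By Theorem \ref{hatami} its norm does not increase. Every entry of the average in a block $U_x\times U_w$ with $xw\in E(G)$ is at least $\lambda/d^2$.
\end{proof}

Let $I$ be a fixed finite set, let $|V|\le q^{O(1)}$, and let $\cF\subseteq V^I$ be nonempty. A \emph{fibre over} $S\subseteq I$ is a maximal set of members of $\cF$ that agree on $S$. Call $\cF$ \emph{uniform} if there are constants $h(S)$ such that every fibre over $S$ has size $\approx|\cF|q^{-h(S)}$. In that case put $h(S'\mid S)=h(S\cup S')-h(S)$. The coordinates in $S$ take $\approx q^{h(S)}$ values, and each of these values extends to $S\cup S'$ in $\approx q^{h(S'\mid S)}$ ways. In particular, $h(S'\mid S)$ cannot increase when $S$ is enlarged. The next lemma is a simple case of results in \cite{ANSTV}.

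\begin{lemma}\label{unif}
Every such $\cF$ has a uniform subfamily of size $\approx|\cF|$.
\end{lemma}

\begin{proof}
For each member of $\cF$, record the sizes of all its fibres, rounded down to powers of $2$. There are $q^{o(1)}$ possible records. Let $\cF_1$ consist of the members with the most frequent record $(D_S)_{S\subseteq I}$. Then $\cF_1$ has at most $|\cF|/D_S$ fibres over $S$. As long as possible, delete from it a fibre over some $S$ whose current size is below $2^{-|I|-1}D_S|\cF_1|/|\cF|$. At most half of $\cF_1$ is deleted, and every surviving fibre over $S$ has size $\approx D_S$.
\end{proof}

We finish this section with the well-known lower bound. Let $s\ge3$, let $\cH$ be a finite family of $s$-regular graphs with at most $m$ edges each, and put $p=n^{-2/s+1/m}$. The expected number of copies of $H\in\cH$ in $G(n,p)$ is at most $n^{v(H)}p^{e(H)}=n^{e(H)/m}\le n$. Deleting an edge from each copy gives $\ex(n,\cH)=\Omega(n^{2-2/s+1/m})$. So the constant $2-2/s$ in our theorems cannot be lowered, and $\eps$ cannot be omitted.

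\section{The upper bounds}

In this section we prove Theorems \ref{th1} and \ref{th2}, apart from one lemma, which we state first.

Let $\cF$ be a set of $k$-tuples $f=(f(1),\dots,f(k))$, each entry of which is a set of one or two vertices. A \emph{line in direction $i$} is a maximal subset of $\cF$ whose members agree outside coordinate $i$. We call $\cF$ \emph{$D$-spread} if, for every $i$, every line $\Lambda$ in direction $i$ and every vertex $v$, at most $|\Lambda|/D$ members $f\in\Lambda$ have $v\in f(i)$.

\begin{lemma}\label{key}
Let $C>0$, and let $\omega_1,\omega_2,\dots$ be a sequence with period $P$ whose set of values is $[k]$. There is $\ell_0$ such that the following holds for every $\ell\ge\ell_0$ and all $D$ sufficiently large in terms of $C,P,\ell$. If $\cF$ is nonempty and $D$-spread, and $|\cF|\le D^C$, then there are $f_0,f_1,\dots,f_{\ell P}=f_0$ in $\cF$ such that
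\begin{itemize}
\item $f_{t-1}$ and $f_t$ agree outside coordinate $\omega_t$, for $1\le t\le\ell P$;
\item the inserted entries $f_t(\omega_t)$, $1\le t\le \ell P$, are pairwise disjoint.
\end{itemize}
\end{lemma}

Fix $s=2r+1\ge5$ and $\eps>0$. Choose $0<\eta\le1/(100r)$ so small that $1/(s/2+2\eta)>2/s-\eps$, and put $C=4rs/\eta$. We shall use Lemma \ref{key} with this $C$ and with two sequences that depend only on $r$. Fix any $\ell\ge2$ that is large enough for both.

Let $\cH$ be $\{H_\ell,Z_\ell\}$ in the proof of Theorem \ref{th1}, and $\{H_\ell\}$ in the proof of Theorem \ref{th2}. Define $\rho$ by
$$2-\frac1\rho=\limsup_{n\to\infty}\frac{\log\ex(n,\cH)}{\log n}.$$
Theorem \ref{furedi} gives $\rho\le s$. If $\rho<s/2+2\eta$ we are done, so suppose for a contradiction that
\begin{equation}\label{rho}
r+\tfrac12+2\eta\le\rho\le s.
\end{equation}
Let $n$ run through a sequence attaining the upper limit, and put $q=n^{1/\rho}$ and $D=q^\eta$. Note that $n^{4r}\le D^C$. The definition of $\rho$ restricts all subgraphs of an $\cH$-free graph in the following way.

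\begin{lemma}\label{extremal}
If an $\cH$-free bipartite graph has both parts of size $\gtrsim q^a$ and has density $\gtrsim q^{-\alpha}$, then $a\le\rho\alpha$. In particular, suppose that two coordinates $x\in A$, $w\in B$ of a uniform family always form an edge of an $\cH$-free bipartite graph with parts $A,B$. Then, for every set $S$ of other coordinates,
\begin{equation}\label{ext}
\min\{h(x\mid S),\,h(w\mid S)\}\le\rho\,\big(h(x\mid S)-h(x\mid S,w)\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $a>0$. By averaging, there are subsets of the two parts, of a common size $N\approx q^a$, between which the density is $\gtrsim q^{-\alpha}$. This density is at most $N^{-1/\rho+o(1)}$, so $a\le\rho\alpha$. For (\ref{ext}), fix a value of the coordinates in $S$ and apply the first assertion to the graph formed by the pairs $(x,w)$ that extend it.
\end{proof}

Take an $\cH$-free bipartite graph with $n$ vertices and $\approx q^{2\rho-1}$ edges, and apply Lemma \ref{unif} to its set of edges $(x,w)$. Let $G_0$ be the graph formed by the remaining edges, with parts $A,B$. We have $h(x),h(w)\le\rho$ and $h(x,w)=2\rho-1$. With $a=\min\{h(x),h(w)\}$, inequality (\ref{ext}) gives $a\le\rho(a-\rho+1)$, whence $a=\rho$. Thus $|A|\approx|B|\approx q^\rho$, and all degrees in $G_0$ are $\approx q^{\rho-1}$.

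A \emph{square} in a subgraph of $G_0$ is a quadruple $(x,y,z,w)$ with $x,z\in A$ and $y,w\in B$ such that $xy,xw,zy,zw$ are edges. We first select a convenient family of squares.

\begin{lemma}\label{squares}
There are a subgraph $G\subseteq G_0$, a family $\cQ$ of squares of $G$ closed under the exchanges $x\leftrightarrow z$ and $y\leftrightarrow w$, and a constant $0\le\theta\le1/\rho$ such that:
\begin{itemize}
\item[(i)] every edge of $G$ is the pair $(x,w)$ of $\gtrsim q^{2\rho-3}$ members of $\cQ$;
\item[(ii)] if $(x,y,z,w)\in\cQ$, then each of the pairs $(x,z)$ and $(y,w)$ has $\lesssim q^{\rho-2+\theta}$ common neighbours;
\item[(iii)] $N_{r,r}(G)\gtrsim q^{2r\rho-r^2+(r-1)(r-2)\theta}$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the number $c$ of squares in $G_0$ is at least $e(G_0)^4/(|A||B|)^2\approx q^{4\rho-4}$. Classify the squares by the numbers of common neighbours of $(x,z)$ and of $(y,w)$ in $G_0$, rounded down to powers of $2$. Let $\cQ_0$ be the largest class. Then $|\cQ_0|\approx c$, and throughout $\cQ_0$ the two numbers are $\approx q^{\rho-2+\theta_A}$ and $\approx q^{\rho-2+\theta_B}$ for some constants $\theta_A,\theta_B\le1$. Put $\theta=\max\{\theta_A,\theta_B\}$. By symmetry we may suppose in this proof that $\theta=\theta_A$.

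As long as some edge is the pair $(x,w)$ of at least one but fewer than $|\cQ_0|/(8e(G_0))$ remaining squares, delete all squares that use it in any position. The family stays closed under the two exchanges, so at most half of $\cQ_0$ is deleted. Let $\cQ$ be what remains, and let $G$ consist of the edges it uses. Then (i) and (ii) hold.

The number of pairs $(x,z)$ occurring in $\cQ$ is
$$R\approx c\,q^{-2(\rho-2+\theta)}\gtrsim q^{2\rho-2\theta}.$$
Hence $\theta\ge0$, and some $x$ is paired with $\gtrsim q^{\rho-2\theta}$ vertices $z$. The density of $G_0$ between these vertices and the neighbourhood of $x$ is $\approx q^{\theta-1}$. Lemma \ref{extremal} gives $\min\{\rho-2\theta,\rho-1\}\le\rho(1-\theta)$. Since $\rho>2$, it follows that $\theta\le1/\rho$.

Finally, convexity over the $R$ pairs gives
$$N_{2,r}(G)\ge R\,(|\cQ|/R)^{r/2}\gtrsim q^{4\rho-4+(r-2)(\rho-2+\theta)},$$
while the degree bound gives $N_{1,r}(G)\lesssim q^{\rho+r(\rho-1)}$. Now (iii) follows from $N_{r,r}\ge N_{2,r}^{\,r-1}/N_{1,r}^{\,r-2}$.
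\end{proof}

From now on $N_{i,j}$ means $N_{i,j}(G)$. The next lemma turns the absence of $H_\ell$ into a comparison between two neighbouring counts.

\begin{lemma}\label{ratio}
After possibly exchanging the names of $A$ and $B$, the following holds. Let $\cE$ be the set of sequences counted by $N_{r+1,r}$ whose $r+1$ terms in $A$ have at least $q^{2\eta}$ common neighbours in $G$. Then
$$|\cE|\gtrsim N_{r,r}\;q^{\,r(\rho-r-\theta-\eta)}.$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the bipartite graph on two copies of $E(G)$ in which $xy$ is joined to $zw$ when $(x,y,z,w)\in\cQ$. Let $\cK$ be the set of $2r$-tuples of edges counted by $N_{r,r}(\Gamma)$. Split the first copy of $E(G)$ according to $x$, and the second according to $w$. Corollary \ref{lift} and Lemma \ref{squares}(i),(iii) give
\begin{equation}\label{K}
|\cK|\gtrsim N_{r,r}\,q^{2r(\rho-1)-r^2}\gtrsim q^{4r\rho-2r^2-2r}.
\end{equation}

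No nonempty subfamily of $\cK$ is $D$-spread. Otherwise we could apply Lemma \ref{key} with the sequence $1,2,\dots,2r,1,2,\dots$, and cut the list of inserted edges into $2\ell$ consecutive blocks of $r$. These edges are pairwise disjoint. Any two cyclically consecutive blocks make up a member of $\cK$, so we would obtain a copy of $H_\ell$.

We can therefore exhaust $\cK$ as follows. Choose a line of the current family and a vertex $v$ that violate the spread condition. Mark the members of the line whose varying entry contains $v$, and delete the whole line. In the end at least $|\cK|/D$ tuples are marked, and each line of $\cK$ has been treated at most once. There are $2r$ directions and two possible sides for $v$. By symmetry we may assume that at least $|\cK|/(4rD)$ marks come from the last direction, with $v\in A$.

For a sequence $\mathbf e=(x_1y_1,\dots,x_ry_r)$ of edges, let $N(\mathbf e)$ be the number of its common neighbours in $\Gamma$. Let $M(\mathbf e)$ be the largest number of these that contain one vertex $z=z(\mathbf e)\in A$. Then
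$$\sum_{\mathbf e}N(\mathbf e)^r=|\cK|,\qquad \sum_{\mathbf e}N(\mathbf e)^{r-1}M(\mathbf e)\ge\frac{|\cK|}{4rD}.$$
H\"older's inequality yields
\begin{equation}\label{M}
\sum_{\mathbf e}M(\mathbf e)^r\gtrsim|\cK|\,q^{-r\eta}.
\end{equation}
The terms with $M(\mathbf e)<q^{2\eta}$ contribute $\lesssim q^{r(2\rho-1+2\eta)}$. By (\ref{K}) this is negligible, since $2\rho-2r-1>3\eta$.

The other terms count pairs $(\mathbf e,(w_1,\dots,w_r))$ with $(x_i,y_i,z(\mathbf e),w_j)\in\cQ$ for all $i,j$. Each such pair gives a member $(z,x_1,\dots,x_r,w_1,\dots,w_r)$ of $\cE$. As $y_i$ is a common neighbour of $x_i$ and $z$, Lemma \ref{squares}(ii) shows that each member arises from $\lesssim q^{r(\rho-2+\theta)}$ pairs. The lemma now follows from (\ref{M}) and the first inequality in (\ref{K}).
\end{proof}

A rather crude use of this comparison already gives the first theorem.

\begin{proof}[Proof of Theorem \ref{th1}]
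Since $\theta\le1/\rho<2/5$, Lemma \ref{ratio} and (\ref{rho}) give $|\cE|\gtrsim N_{r,r}\,q^{1/5}$. In each of the $r+1$ directions belonging to $A$, the family $\cE$ has at most $N_{r,r}$ lines. In each of the $r$ directions belonging to $B$, all its lines have at least $q^{2\eta}$ members. So there are at most $s|\cE|q^{-2\eta}$ lines altogether. Repeatedly deleting lines with fewer than $D$ members therefore leaves a nonempty family. Its entries are single vertices, so it is $D$-spread.

Apply Lemma \ref{key} with the sequence that alternates between $A$ and $B$ and visits the coordinates of each side in cyclic order. It has period $2r(r+1)$. The inserted vertices $x_1,y_1,x_2,y_2,\dots$ are distinct, with indices taken modulo $r(r+1)\ell$. When $x_i$ is inserted, the tuple contains $y_{i-r},\dots,y_{i-1}$. When $y_i$ is inserted, it contains $x_{i-r},\dots,x_i$. Hence $x_i$ is adjacent to $y_{i-r},\dots,y_{i+r}$. Thus $G$ contains $Z_\ell$, a contradiction.
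\end{proof}

When $Z_\ell$ is allowed, we need the precise size of the ratio. We show that it is incompatible with Lemma \ref{extremal}.

\begin{proof}[Proof of Theorem \ref{th2}]
Here $r\ge60$. Write $N_{i,j}\approx q^{\phi(i,j)}$, and put
$$\nu=\rho-r-\tfrac12-\eta,\qquad \kappa=r\theta,\qquad \delta=\frac{\kappa}{r-1},\qquad \Delta=2\nu+(r-4)\theta.$$
Then $\nu\ge\eta$, so $\rho\le r+\frac12+2\nu$ and $\Delta>0$. Also $0\le\kappa<1$. Lemma \ref{ratio} gives
\begin{equation}\label{gap}
\phi(r+1,r)-\phi(r,r)\ge r(\tfrac12+\nu)-\kappa.
\end{equation}
Combine this with Lemma \ref{squares}(iii) and the bound $\phi(r+1,1)\le\rho+(r+1)(\rho-1)$. We get
$$\phi(r+1,r)-\phi(r+1,1)\ge2(r-1)\nu+(r-2)\eta+(r^2-4r+2)\theta\ge(r-1)\Delta.$$
By convexity,
\begin{equation}\label{conv}
\phi(r+1,j)\le\phi(r+1,r)-(r-j)\Delta\qquad(1\le j\le r).
\end{equation}

Group the sequences $W=(w_1,\dots,w_r)\in B^r$ by their number of common neighbours, rounded down to a power of $2$. For some constant $g$ there are $\approx q^{\phi(r+1,r)-(r+1)g}$ sequences with $\approx q^g$ common neighbours each. Their contribution to $N_{r,r}$ shows that $\phi(r+1,r)-g\le\phi(r,r)$. So, by (\ref{gap}),
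\begin{equation}\label{g}
g\ge r(\tfrac12+\nu)-\kappa>\tfrac12(\rho-1)-\kappa.
\end{equation}

Apply Lemma \ref{unif} to the tuples $(W,x)$ in which $W$ is such a sequence and $x$ is a common neighbour of it. Only a factor $q^{o(1)}$ is lost, so $h(W)=\phi(r+1,r)-(r+1)g$ and $h(x\mid W)=g$. Write $W_j=(w_1,\dots,w_j)$. Order the coordinates greedily, so that $w_{j+1}$ maximizes $h(w\mid W_j)$ among the coordinates $w$ of $W$ not yet chosen. Then $b_j=h(w_{j+1}\mid W_j)$ is nonincreasing in $j$.

Put $g_j=h(x\mid W_j)$, so that $g=g_r\le\dots\le g_1\le\rho-1$. Counting copies of $K_{r+1,j}$ gives $h(W_j)+(r+1)g_j\le\phi(r+1,j)$. With (\ref{conv}), this yields
\begin{equation}\label{b}
(r-j)b_j\ge h(W)-h(W_j)\ge(r+1)(g_j-g)+(r-j)\Delta\qquad(1\le j<r).
\end{equation}
On the other hand, (\ref{ext}) with $S=W_j$ says that $\rho(g_j-g_{j+1})\ge\min\{g_j,b_j\}$.

We rewrite these two inequalities in terms of the averages
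$$m_k=\frac{g_{r-k}-g}{k}\ge0\qquad(1\le k\le r-1).$$
For $j=r-k$ we have $g_j-g_{j+1}=m_k+(k-1)(m_k-m_{k-1})$. Therefore
\begin{equation}\label{rec}
\rho\,(k-1)(m_k-m_{k-1})\ge\min\big\{\,g-(\rho-k)m_k,\ \ (r+1-\rho)m_k+\Delta\,\big\},
\end{equation}
where the left side is $0$ for $k=1$.

The second term of the minimum is always positive. This is clear if $\rho\le r+1$. If $\rho>r+1$, then (\ref{g}) gives
$$m_k\le\rho-1-g\le(r-1)(r+1-\rho)+r\eta+\kappa<2,$$
so the term is at least $2(r+1-\rho)+2\nu=1-2\eta$.

If $m_k\le\frac12-\delta$, then by (\ref{g}) the first term is positive too. In that case (\ref{rec}) forces $k\ge2$ and $m_{k-1}<m_k$. So there is no smallest such $k$, and
\begin{equation}\label{low}
m_k>\tfrac12-\delta\qquad(1\le k\le r-1).
\end{equation}
At the upper end, (\ref{g}) gives
\begin{equation}\label{up}
m_{r-1}\le\frac{\rho-1-g}{r-1}\le\frac12+\delta-\frac{r-2}{r-1}\,\nu.
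\end{equation}
Together, (\ref{low}) and (\ref{up}) imply $(r-2)\nu<2\kappa<2$, and hence $\rho\le r+1$.

Now let $7\le k\le r-1$, and suppose that $m_k\le\frac12+\delta$. By (\ref{g}), the first term in (\ref{rec}) is at least $(k-1)/2-2\kappa\ge\kappa$. The second is at least $\Delta\ge\kappa(r-4)/r$. Thus
$$m_{k-1}\le m_k-\frac{\kappa(r-4)}{r(r+1)(k-1)}.$$
Starting from (\ref{up}), we may apply this for $k=r-1,r-2,\dots,7$ in turn. We obtain
$$m_6\le\frac12+\delta-\delta\,\frac{(r-1)(r-4)}{r(r+1)}\log\frac{r-1}{6}\le\frac12-\delta,$$
since for $r\ge60$ the fraction in front of the logarithm exceeds $0.9$ and the logarithm exceeds $2.28$. This contradicts (\ref{low}).
\end{proof}

\section{Proof of the key lemma}

We begin with the idea. The second moment method supplies many pairs of walks with a common endpoint. Following one and returning along the other is not enough, because on the way back the directions occur in the wrong order. We could restore the order by standing still until the required direction comes up, but standing still repeats an entry.

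Suppose, however, that the walk could have reached its current line through many other tuples. Then we can reroute the past through one of them, and the repetition disappears. If there are few such tuples, a real step spreads the distribution of the walk by a power of $D$, and this can happen only a bounded number of times. We carry out the rerouting by exposing random colour classes one at a time, a device used for related purposes by Tomon \cite{To}.

In this section asymptotic notation refers to $D\to\infty$, and \emph{whp} means with probability $1-o(1)$, uniformly in $\cF$.

A \emph{pattern} is a sequence $\pi\in\{0,1\}^T$. Step $t$ is \emph{active} if $\pi_t=1$ and \emph{idle} otherwise. The \emph{$\pi$-walk} $f_0,\dots,f_T$ starts at a uniformly random $f_0\in\cF$. Let $\Lambda_t$ be the line through $f_{t-1}$ in direction $\omega_t$. At an active step, $f_t$ is a uniformly random member of $\Lambda_t$; the step \emph{discards} $f_{t-1}(\omega_t)$ and \emph{inserts} $f_t(\omega_t)$. At an idle step, $f_t=f_{t-1}$.

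Write $p_t(f,f')=\mathbb P[f_t=f'\mid f_0=f]$ and $p_t(f,\Lambda)=\sum_{f'\in\Lambda}p_t(f,f')$. Call step $t$ \emph{heavy} if
\begin{equation}\label{heavy}
p_{t-1}(f_0,f_{t-1})>D^{1/2}\,\frac{p_{t-1}(f_0,\Lambda_t)}{|\Lambda_t|}.
\end{equation}
This event depends only on $\pi_1,\dots,\pi_{t-1}$ and on $f_0,f_{t-1}$.

\begin{lemma}\label{few}
For a fixed pattern, whp at most $2C$ active steps are heavy.
\end{lemma}

\begin{proof}
Let $Q_t=p_t(f_0,f_t)/p_{t-1}(f_0,f_{t-1})$. At an idle step $Q_t=1$. At an active step we have $p_t(f_0,f_t)=p_{t-1}(f_0,\Lambda_t)/|\Lambda_t|$. Summing over the possible values of $f_{t-1}$ then gives $\mathbb E[Q_t\mid f_0]\le1$, and $Q_t<D^{-1/2}$ if the step is heavy. By Markov's inequality, whp all $Q_t$ are at most $\log D$. Also, whp $p_T(f_0,f_T)\ge1/(|\cF|\log D)$. If both events hold and $j$ active steps are heavy, then
$$\frac{D^{-C}}{\log D}\le\prod_{t=1}^TQ_t\le D^{-j/2}(\log D)^T.$$
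For large $D$ this forces $j\le2C$.
\end{proof}

Given a pattern $\pi$ of length $T$, define a longer pattern $\pi^*$ as follows. It begins with $\pi$. It then repeats the directions of the active steps of $\pi$ in reverse order, staying idle before each until that direction comes up. It ends with between $P$ and $2P$ idle steps, chosen so that its length is a multiple of $P$. Thus $|\pi^*|\le(P+1)T+2P$.

The active directions of $\pi^*$ form a palindrome, and every step has a symmetric transition matrix. Given a $\pi^*$-walk $\gamma$, traverse its active steps backwards and insert idle steps as prescribed by $\pi^*$. This gives a walk $\bar\gamma$ with the same distribution as $\gamma$. Conditional on the middle tuple $f_T$, the first $T$ steps of $\gamma$ and of $\bar\gamma$ are independent and identically distributed.

Call a $\pi^*$-walk \emph{good} if all its heavy steps are active steps among the first $T$.

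\begin{lemma}\label{both}
There are $T_0,c>0$, depending only on $C$ and $P$, with the following property. For large $D$ there is a pattern $\pi$ with $|\pi^*|\le T_0$ such that $\gamma$ and $\bar\gamma$ are both good with probability at least $c$.
\end{lemma}

\begin{proof}
Let $\mathcal A_j$ be the event that a walk has no heavy idle step and at least $j$ heavy active steps. The empty pattern satisfies $\mathcal A_0$ with probability $c_0=1$.

Suppose that for some $\pi$, of length $T$, the $\pi$-walk satisfies $\mathcal A_j$ with probability at least $c_j$. The probability that the first $T$ steps of both $\gamma$ and $\bar\gamma$ satisfy $\mathcal A_j$ is
$$\mathbb E\big[\mathbb P[\mathcal A_j\mid f_T]^2\big]\ge c_j^2.$$
If both walks are good with probability at least $c_j^2/2$, we stop. Otherwise, by symmetry, with probability at least $c_j^2/4$ the first $T$ steps of $\gamma$ satisfy $\mathcal A_j$ and some later step of $\gamma$ is heavy. For some $t>T$, this happens with $t$ as the first such step with probability at least $c_{j+1}=c_j^2/(4|\pi^*|)$. Whether step $t$ is heavy does not depend on $\pi^*_t$. Hence the walk with pattern $(\pi^*_1,\dots,\pi^*_{t-1},1)$ satisfies $\mathcal A_{j+1}$ with probability at least $c_{j+1}$, and we repeat the argument with this pattern.

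For $j\le2C+1$, the lengths of the patterns and the numbers $1/c_j$ are bounded in terms of $C$ and $P$. By Lemma \ref{few}, for large $D$ we must stop before $j$ exceeds $2C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Take $\pi$, of length $T$, from Lemma \ref{both}, and let $\ell\ge2T_0$. Write $\ell P=T_1+T_2$, where $T_1,T_2\ge|\pi^*|$ are multiples of $P$. Extend $\gamma$ to length $T_1$, and $\bar\gamma$ to length $T_2$, by idle steps. Idle steps change neither the tuple nor $p_t$, and $\pi^*$ already ends with a full idle period. So good walks remain good.

Independently of the walk, give each vertex an independent uniformly random colour from $\{0,1,\dots,\ell P\}$. An entry \emph{has colour $t$} if all its vertices do. Call the colouring \emph{suitable} if
\begin{itemize}
\item the entry discarded by $\gamma$ at each active step $t\le T$ has colour $t$;
\item the entry discarded by $\bar\gamma$ at each active step $t\le T$ has colour $T_1+t$;
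\item all entries of $f_T$ have colour $0$.
\end{itemize}
These conditions prescribe one colour for each entry of $f_0$ and for each entry inserted by $\gamma$. Since $\cF$ is $D$-spread, whp all these entries are pairwise disjoint. There are boundedly many of them. Therefore, with probability bounded away from zero, both walks are good and the colouring is suitable.

For $f\in\cF$ put $R_0(f)=\{f\}$. For $1\le t\le T_1$, let $R_t(f)$ be the union of those lines in direction $\omega_t$ that contain some $f'\in R_{t-1}(f)$ with $f'(\omega_t)$ of colour $t$. The set $R_t(f)$ depends only on the colour classes $1,\dots,t$. Each of its members can be reached from $f$ by steps in directions $\omega_1,\dots,\omega_t$, where step $i$ discards an entry of colour $i$. We claim that
\begin{equation}\label{reach}
\mathbb P\big[\gamma\text{ is good, the colouring is suitable, and }f_{T_1}\notin R_{T_1}(f_0)\big]=o(1).
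\end{equation}

On this event, let $t$ be the first time with $f_t\notin R_t(f_0)$. By suitability, $t$ is not one of the active steps among the first $T$. Since $\gamma$ is good, step $t$ is not heavy. Moreover, the entry $f_{t-1}(\omega_t)$ has not been discarded before time $t$, so by suitability it avoids the colours $1,\dots,t-1$. Define
$$Y=\{f'\in\Lambda_t\cap R_{t-1}(f_0):\ f'(\omega_t)\text{ has no vertex of colour }1,\dots,t-1\}.$$
We have shown that $f_{t-1}\in Y$ and that (\ref{heavy}) fails. Also, no $f'\in Y$ has $f'(\omega_t)$ of colour $t$, since otherwise $\Lambda_t\subseteq R_t(f_0)$.

For fixed $t$, we bound the probability that these three things happen together. Condition only on $f_0$, on $\Lambda_t$ and on the colour classes $1,\dots,t-1$. This determines $Y$.

\textbf{Case 1: $|Y|\le D^{-3/4}|\Lambda_t|$.} The walk is independent of the colouring. So each value of $f_{t-1}$ for which (\ref{heavy}) fails has conditional probability at most $D^{1/2}/|\Lambda_t|$. The probability in question is at most $D^{-1/4}$.

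\textbf{Case 2: $|Y|>D^{-3/4}|\Lambda_t|$.} Any one entry meets the $\omega_t$th entries of at most $2|\Lambda_t|/D$ members of $\Lambda_t$. We can therefore choose greedily at least $D^{1/4}/2$ members of $Y$ whose $\omega_t$th entries are pairwise disjoint. These entries receive colour $t$ independently, each with conditional probability at least $(\ell P+1)^{-2}$. The probability that none does is $o(1)$.

Summing over $t$ proves (\ref{reach}). The same argument applies to $\bar\gamma$, with the colours $T_1+1,\dots,T_1+T_2$ in place of $1,\dots,T_1$. Hence, with positive probability, we can pass from $f_0$ to $f_{T_1}$ in $T_1$ steps and return in $T_2$ steps, so that the $t$th step of the whole journey discards an entry of colour $t$. As $P$ divides $T_1$, this step has direction $\omega_t$.

The discarded entries have different colours, so they are pairwise disjoint. In a closed walk, each inserted entry is the one discarded at the cyclically next step in the same direction. So the inserted entries are pairwise disjoint too.
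\end{proof}

\section{Concluding remarks}

The restriction $s\ge121$ in Theorem \ref{th2} comes entirely from the constant $\theta$ of Lemma \ref{squares}, which measures how far the codegrees in a typical square exceed their value in a random graph. If $\theta=0$, then (\ref{low}) and (\ref{up}) contradict each other for every $r\ge2$. We have not optimized the number $121$, but it seems that a further idea is needed to reach $s=5$. We have also left open the more general problem, raised in \cite{HJJS}, of finding small $s$-regular subgraphs in graphs with far fewer than $n^{2-2/s}$ edges.

Lemma \ref{key} has a consequence for hypergraphs. The tight cycle $C^{(k)}_m$ is the $k$-uniform hypergraph on $\mathbb Z_m$ whose edges are the sets of $k$ consecutive vertices. Sudakov and Tomon \cite{ST} showed that $n^{k-1+o(1)}$ edges force a tight cycle of some length, and Letzter \cite{Le} improved this to $O(n^{k-1}\log^5n)$. Conlon (see \cite{ST}) asked whether $\ex(n,C^{(k)}_{k\ell})=O(n^{k-1+c/\ell})$ for some $c=c(k)$. We obtain a qualitative form of this bound. Our $\ell$ is exponential in $1/\eps$, so Conlon's question itself is not answered.

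\begin{theorem}\label{tight}
For every $k\ge2$, every $\eps>0$ and every sufficiently large $\ell$,
$$\ex(n,C^{(k)}_{k\ell})=O(n^{k-1+\eps}).$$
\end{theorem}

\begin{proof}
Given at least $n^{k-1+\eps}$ edges, form the family of all their orderings. It has at least $k!\,n^{k-1+\eps}$ members and at most $kn^{k-1}$ lines. Repeatedly deleting lines with fewer than $D=n^\eps$ members leaves a nonempty $D$-spread family. Apply Lemma \ref{key} with $C=k/\eps$ and the sequence $1,\dots,k,1,\dots$. The inserted vertices, in order, form a copy of $C^{(k)}_{k\ell}$.
\end{proof}

\end{document}
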